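\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\bX}{\mathbb X}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\lam}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\gam}{\gamma}

\begin{document}

\begin{center}
{\bf\Large Strongly Connected Global Bifurcation Branches\\[1ex] of Nonlinear Evolution Equations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\footnotesize
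\noindent{\bf Abstract.} We prove a global dynamic bifurcation theorem for the equation $u_t+Au=f_\lam(u)$ in which the bifurcating set is strongly connected. Each of its points can be reached from the bifurcation point, and leads back to it, by moving along nontrivial recurrent motions and following connecting orbits forward in time. The theorem implies the global bifurcation theorem of Li and Wang. It needs neither their isolation hypothesis nor their alternative of a return to the initial point. For $f_\lam(u)=\lam u+o(u)$, the strongly connected branch from an eigenvalue of multiplicity at least three is always unbounded. More precisely, for self-adjoint $A$, the branch is unbounded for every nonlinearity if and only if the eigenvalue does not belong to a string of consecutive eigenvalues with multiplicities $1,2,\dots,2,1$. If only one of the two directions of travel is required, the branch is unbounded at every eigenvalue, which refines a theorem of Zhou and Li.

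As an example we treat the heat equation on the circle. Each double eigenvalue emits an unbounded connected set of entire solutions with a fixed number of zeros.

\medskip
\noindent{\bf 2020 MSC:} 35B32, 37B20, 37B30, 37L10.
}

\section{Introduction}

A global bifurcation theorem describes the fate of the solutions created when a trivial equilibrium changes its stability. The model is Rabinowitz's theorem \cite{Rab}: at an eigenvalue of odd multiplicity, the continuum of bifurcating equilibria is unbounded or reaches a second bifurcation point. Much of its use comes from the fact that this continuum is small. Nodal numbers are constant along it, and they tell one branch from another. At even multiplicity there may be no such continuum, even for gradient systems \cite{Boh,Tol}. For crossing number two there are substitutes involving periodic solutions \cite{AY} or attractor bifurcation \cite{LW2}.

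For an arbitrary crossing number one turns to invariant sets and the Conley index. Local bifurcation is treated in Rybakowski \cite{Ryb}, and continua of bounded solutions were obtained by Ward \cite{Ward}. Li and Wang \cite{LW} studied the equation
\begin{equation}\label{eq}
u_t+Au=f_\lam(u),\qquad f_\lam(0)=0,
\end{equation}
where $A$ is sectorial with compact resolvent. Given a closed neighborhood $\Omega$ of $(0,\lam_0)$, they take the closure of the union of all sets $K\times\{\lam\}\subset\Omega$ with $K$ compact and invariant and $0\notin K$. Let $G$ be its component containing $(0,\lam_0)$. Suppose that a group of eigenvalues crosses the imaginary axis at $\lam_0$, and that $\{0\}$ is an isolated invariant set at $\lam_0$. Then \cite[Theorem 6.3]{LW} gives three alternatives:
\begin{enumerate}
\item[(i)] $G$ is unbounded or meets $\partial\Omega$;
\item[(ii)] $0$ is an accumulation point of the $\lam_0$-section of $G$;
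\item[(iii)] $G$ contains a point $(0,\lam_1)$ with $\lam_1\ne\lam_0$.
\end{enumerate}

Zhou and Li \cite{ZL} observed that (ii) has no counterpart in Rabinowitz's theorem, and that (iii) does not locate $\lam_1$. They removed both defects by passing to a larger branch, built from all connected compact invariant sets other than $\{0\}$. When the bifurcation values are isolated, this branch is unbounded or meets another bifurcation point. For $f_\lam(u)=\lam u+f(u)$ it is always unbounded. The price is that the branch may be very large. For $u_t=\Delta u+\lam u-u^3$ it contains the whole global attractor, trivial solution included, for all $\lam$ beyond the first eigenvalue. It is therefore the same set for all eigenvalues.

In this paper we show that a much smaller set is already global. Allow two moves: sliding along the closure of the set of nontrivial recurrent motions, and following a connecting orbit forward in time. Sliding along the rest of the trivial line is forbidden. The \emph{forward branch} $\Gamma^+$ consists of what can be reached from $(0,\lam_0)$, and the \emph{backward branch} $\Gamma^-$ of what leads to $(0,\lam_0)$. The \emph{strongly connected branch} $\Gamma$ consists of what lies on round trips through $(0,\lam_0)$. All three are connected subsets of the branch of Zhou and Li. Discrete Lyapunov functions are constant on $\Gamma$, as nodal numbers are on Rabinowitz's continuum.

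Our main result is Theorem \ref{main}. First, it shows that at any isolated nonhyperbolic value where the Morse index changes, $\Gamma$ is unbounded, meets $\partial\Omega$, or returns to the trivial line at or beyond another nonhyperbolic value. The set $\{0\}$ need not be isolated, and there is no alternative like (ii). The theorem of Li and Wang is a consequence (Remark \ref{rLW}).

Next, suppose that $f_\lam(u)=\lam u+o(u)$. Then $\Gamma^+$ and $\Gamma^-$ are always unbounded, and
\begin{quote}
\emph{$\Gamma$ is unbounded unless $\lam_0$ belongs to a string of consecutive crossing values with crossing numbers $1,2,\dots,2,1$.}
\end{quote}
The string $1,1$ is allowed here. In particular $\Gamma$ is unbounded whenever the crossing number is at least three. High multiplicity, an obstacle in the static theory, thus forces the strongest conclusion.

Finally, we show that these results are optimal. For self-adjoint $A$, every such string carries a bounded branch for a suitable smooth nonlinearity (Theorem \ref{sharp}). If the Morse index is not monotone in $\lam$, the point of return need not be a bifurcation point, either for $\Gamma$ or for $G$ (Proposition \ref{loop}).

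Our moves are a restricted form of Conley's chains \cite{Con}. Lemma \ref{key} belongs to the circle of no-cycle arguments in \cite{Akin,Shub}. The Euler characteristic count in Section 5 is Rabinowitz's degree count, and nonnegativity of the Conley index was already used to prove unboundedness in \cite{ZL}. The additional point here is that the index of a strongly connected branch is not conserved. It can change whenever the branch touches the trivial line, but only in three adjacent degrees.

Section 2 collects known facts, and Section 3 constructs the branches. Section 4 follows the Conley index along a branch. The main theorem is proved in Section 5 and its optimality in Section 6. Section 7 contains the example.

\section{Preliminaries}

\subsection{Semiflows and trajectories}

Let $A$ be sectorial with compact resolvent on a Banach space $X$. Put $E=X^\alpha$ with $0\le\alpha<1$, and $\cE=E\times\R$. We assume that $f:\cE\to X$ is locally Lipschitz, bounded on bounded sets, and differentiable in $u$, with $Df_\lam(u)$ continuous in $(u,\lam)$. Equation \eqref{eq} generates local semiflows $\Phi_\lam$ on $E$, and hence a local semiflow on $\cE$ that fixes $\lam$ \cite{Hen}. We write
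\[
\theta_\lam=(0,\lam),\qquad \cT=\{0\}\times\R,\qquad S_\lam=\{u:(u,\lam)\in S\}\quad(S\subset\cE).
\]

A \emph{trajectory} always means a bounded complete trajectory. It is \emph{trivial} if it lies in $\cT$. Its limit sets $\alpha(\gam)$ and $\omega(\gam)$ are nonempty, compact, connected and invariant. If $\Omega\subset\cE$ is bounded and closed, the set $\bX$ of trajectories in $\Omega$ is compact and metrizable for locally uniform convergence \cite[Chap.~I, \S4]{Ryb}. Time translation is a flow on $\bX$.

Call $\lam$ \emph{hyperbolic} if $A-Df_\lam(0)$ has no spectrum on the imaginary axis. Its \emph{Morse index} $m(\lam)$ is then the total algebraic multiplicity of the eigenvalues with negative real part. The hyperbolic values form an open set on which $m$ is locally constant.

\subsection{Conley index}

Let $CH_*(K)$ be the rational homology Conley index of an isolated compact invariant set $K$. We use the following facts; see \cite[Chaps.~I--III]{Ryb} and \cite{FM}.
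\begin{enumerate}
\item[(C1)] A bounded closed isolating neighborhood for $\Phi_\mu$ is also one for $\Phi_\lam$ when $\lam$ is near $\mu$. The index of its maximal invariant set does not depend on such $\lam$.
\item[(C2)] $CH_*(\emptyset)=0$. If $\lam$ is hyperbolic, then $\{0\}$ is isolated, and $CH_*(\{0\})$ is $\mathbb Q$ in degree $m(\lam)$ and zero otherwise.
\item[(C3)] Let $K$ be isolated, and let $K_1,K_2\subset K$ be disjoint compact invariant sets. Suppose each trajectory $\gam$ in $K$ lies in one of them or has $\alpha(\gam)\subset K_2$ and $\omega(\gam)\subset K_1$. Then $K_1$ and $K_2$ are isolated, and there is an exact sequence
\[
\cdots\to CH_q(K_1)\to CH_q(K)\to CH_q(K_2)\to CH_{q-1}(K_1)\to\cdots.
\]
\end{enumerate}

\subsection{Crossing numbers}

Throughout Sections 3--5, $I$ is an open interval with the following property.
\begin{enumerate}
\item[{\bf(H)}] The hyperbolic values are dense in $I$, and $m$ is monotone on them.
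\end{enumerate}
Nothing is assumed outside $I$. If $\lam_0$ is an isolated nonhyperbolic value, (H) holds automatically on the largest open interval about $\lam_0$ containing no other such value. If $Df_\lam(0)=\lam\,\mathrm{id}$, it holds with $I=\R$.

For $c\in I$ the limits $m(c\pm)$ along hyperbolic values exist. We call $n(c)=|m(c+)-m(c-)|$ the \emph{crossing number}, and $c$ a \emph{crossing value} if $n(c)\ge1$. Crossing values do not accumulate in $I$. We extend $m$ to a locally constant function on the rest of $I$.

\begin{definition}
An \emph{exceptional string} is a sequence $c_1<\dots<c_r$, $r\ge2$, of consecutive crossing values in $I$ such that $n(c_1)=n(c_r)=1$ and $n(c_j)=2$ for $1<j<r$.
\end{definition}

\section{Strongly Connected Bifurcation Branches}

Fix a crossing value $\lam_0\in I$ and a closed neighborhood $\Omega$ of $\theta_{\lam_0}$. Unless stated otherwise, $\Omega$ is bounded and all trajectories lie in $\Omega$.

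\subsection{Nodes and routes}

Call a trajectory $\gam$ \emph{returning} if $\alpha(\gam)\cap\omega(\gam)\ne\emptyset$. Equilibria and periodic, almost periodic and homoclinic solutions are examples. Let $\cR$ be the closure of the union of the orbits of all nontrivial returning trajectories. It is compact and invariant. For a gradient system it is the closure of the set of nontrivial equilibria in $\Omega$. The points of
\[
\cN=\cR\cup(\cT\cap\Omega)
\]
are called \emph{nodes}.

\begin{definition}
For nodes $p,q$ we write $p\to q$, and speak of a \emph{fall}, if $p\in\alpha(\gam)$ and $q\in\omega(\gam)$ for some trajectory $\gam$. An \emph{$\ve$-slide} is a step between two points of $\cR$ at distance less than $\ve$. We write $p\succeq_\ve q$ if there is a \emph{route} from $p$ to $q$, that is, a finite and possibly empty succession of falls and $\ve$-slides.
\end{definition}

The classes of $\cR$ under successive $\ve$-slides are called \emph{cells}. They are open in $\cR$, hence compact and finite in number. Each connected subset of $\cR$ lies in one cell, so cells are invariant.

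\begin{lemma}\label{avg}
Let $\gam$ be a trajectory. Then $\omega(\gam)$ contains a node. If $\phi:\cE\to\R$ is continuous and equals a constant $a$ on $\omega(\gam)\cap\cN$, then $t^{-1}\int_0^t\phi(\gam(s))\,ds\to a$ as $t\to\infty$. The same holds for $\alpha(\gam)$ as $t\to-\infty$.
\end{lemma}

\begin{proof}
Let $\nu$ be a weak$^*$ limit point of the measures $t^{-1}\int_0^t\delta_{\gam(s+\cdot)}\,ds$ on $\bX$. It is an invariant probability measure carried by trajectories lying in the limit set in question. By the Poincar\'e recurrence theorem, $\nu$-almost every $\sigma$ satisfies $\sigma(0)\in\alpha(\sigma)\cap\omega(\sigma)$, so that $\sigma(0)$ is a node. Hence the limit set contains a node, and $\int\phi(\sigma(0))\,d\nu=a$ for every such $\nu$.
\end{proof}

\begin{lemma}\label{local}
The point $\theta_{\lam_0}$ belongs to $\cR$.
\end{lemma}

\begin{proof}
Otherwise some closed product neighborhood $N\times U\subset\Omega$ of $\theta_{\lam_0}$ misses $\cR$. By Lemma \ref{avg}, both limit sets of a trajectory in $N\times\{\lam\}$, $\lam\in U$, contain $\theta_\lam$. The trajectory is thus returning, hence trivial. Now (C1) and (C2) give $n(\lam_0)=0$, a contradiction.
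\end{proof}

\begin{lemma}\label{key}
Let $\ve>0$.
\begin{enumerate}
\item[(1)] Let $p,q$ be nodes. If there are trajectories $\gam_k$ and times $s_k\le t_k$ such that $\gam_k(s_k)$ tends to $p$ and $\gam_k(t_k)$ tends to $q$, then $p\succeq_\ve q$.
\item[(2)] The relation $\succeq_\ve$ is closed in $\cN\times\cN$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The points $p$ and $q$ have the same parameter $\lam$. Let $D$ be the set of nodes $z$ with parameter $\lam$ such that $p\succeq_\ve z$, and let $D'$ be the set of the other nodes with parameter $\lam$. Each is a finite union of sections of cells, possibly together with $\theta_\lam$. So both are compact and invariant.

Suppose $q\in D'$. Choose a continuous $\phi:\cE\to[-1,1]$ equal to $1$ on $D$ and to $-1$ on $D'$. By continuous dependence there are $\ell_k\to\infty$ such that, for large $k$,
\[
\phi\circ\gam_k\ge\tfrac12\ \text{ on }[s_k,s_k+\ell_k],\qquad
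\phi\circ\gam_k\le-\tfrac12\ \text{ on }[t_k,t_k+\ell_k].
\]
Let $\tau_k$ maximize $\tau\mapsto\int_{s_k}^\tau\phi\circ\gam_k$ on $[s_k,t_k+\ell_k]$. The maximum exceeds the values at both endpoints by at least $\ell_k/2$. Since $|\phi|\le1$, the time $\tau_k$ is at distance at least $\ell_k/2$ from both endpoints. A subsequence of $\gam_k(\tau_k+\cdot)$ therefore converges to a trajectory $\gam$ with parameter $\lam$ such that
\[
\int_{-t}^0\phi\circ\gam\ \ge\ 0\ \ge\ \int_0^t\phi\circ\gam\qquad(t>0).
\]
By Lemma \ref{avg}, $\alpha(\gam)$ meets $D$ and $\omega(\gam)$ meets $D'$. This is a fall from $D$ to $D'$, contrary to the definition of $D$.

(2) Let $r$ be the number of cells. If $p\succeq_\ve q$, take a shortest sequence of nodes from $p$ to $q$ in which each step is a fall or stays in one cell. It has at most two terms in each cell. No two consecutive terms lie outside $\cR$, because a fall preserves $\lam$. So it has at most $4r+1$ terms.

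Given convergent pairs $p_k\succeq_\ve q_k$, we may thus assume that these sequences have the same length and types of steps, and that their terms converge. Cells are closed, and by (1) a limit of falls belongs to $\succeq_\ve$. The assertion follows by transitivity.
\end{proof}

\subsection{Definition and basic properties of the branches}

Set
\[
M_\ve^+=\{p\in\cN:\theta_{\lam_0}\succeq_\ve p\},\quad
M_\ve^-=\{p\in\cN:p\succeq_\ve\theta_{\lam_0}\},\quad
M_\ve=M^+_\ve\cap M^-_\ve.
\]
Each of these sets $M$ satisfies
\begin{equation}\label{convex}
p\succeq_\ve z\succeq_\ve q,\quad p,q\in M\quad\Longrightarrow\quad z\in M.
\end{equation}
An \emph{$M$-trajectory} is a trajectory both of whose limit sets meet $M$. Let $[M]$ be the union of the orbits of all $M$-trajectories.

\begin{lemma}\label{hull}
Let $M$ be $M_\ve$, $M_\ve^+$ or $M^-_\ve$. The $M$-trajectories form a closed subset of $\bX$. The sets $M$, $\cR\setminus M$ and $[M]$ are compact, and $[M]\cap\cN=M$.
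\end{lemma}

\begin{proof}
The set $M$ is compact by Lemma \ref{key}(2), and $\cR\setminus M$ is a union of cells. Let $M$-trajectories $\gam_k$ converge to $\gam$, and let $z$ be a node in the closure of the orbit of $\gam$. Along a subsequence there are $r_k\le s_k\le t_k$ such that $\gam_k(s_k)$ tends to $z$, while $\gam_k(r_k)$ and $\gam_k(t_k)$ tend to points of $M$. Lemma \ref{key}(1) and \eqref{convex} give $z\in M$.

Both limit sets of $\gam$ contain nodes, so $\gam$ is an $M$-trajectory. Hence $[M]$ is compact. Taking $\gam_k=\gam$ gives $[M]\cap\cN\subset M$. Conversely, each point of $M$ is a trivial equilibrium or lies on a trajectory in its cell.
\end{proof}

\begin{definition}
The \emph{strongly connected branch} and the \emph{forward} and \emph{backward branches} from $\theta_{\lam_0}$ in $\Omega$ are
\[
\Gamma=\bigcap_{\ve>0}[M_\ve],\qquad \Gamma^+=\bigcap_{\ve>0}[M^+_\ve],\qquad \Gamma^-=\bigcap_{\ve>0}[M^-_\ve].
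\]
They increase with $\Omega$. For unbounded $\Omega$, each is defined as the union of the corresponding branches in $\Omega\cap B$, over all closed balls $B$ centered at $\theta_{\lam_0}$.
\end{definition}

\begin{proposition}\label{basic}
Let $\Omega$ be bounded, and let $S$ be one of $\Gamma,\Gamma^+,\Gamma^-$.
\begin{enumerate}
\item[(1)] $S$ is compact, connected and invariant, and $\theta_{\lam_0}\in S$.
\item[(2)] Every nonempty section $S_\lam$ meets $\cR_\lam$.
\item[(3)] If $\theta_\lam\in\Gamma\setminus\cR$, then $p\to\theta_\lam\to q$ for some $p,q\in\cR$.
\item[(4)] Let $V:\cN\to\R$ have a locally constant restriction to $\cR$, and let $V(p)\ge V(q)$ whenever $p\to q$. Then $V$ is constant on $\Gamma\cap\cN$.
\end{enumerate}
\end{proposition}

\begin{proof}
We treat $\Gamma$; the proofs of (1) and (2) for $\Gamma^\pm$ are the same. All the sets involved decrease as $\ve\downarrow0$.

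(1) For $z\in\Gamma$, the $M_\ve$-trajectories with $\gam(0)=z$ form nested nonempty compact sets. A common element is a trajectory in $\Gamma$, so $\Gamma$ is invariant. The closure of the orbit of an $M_\ve$-trajectory is a connected subset of $[M_\ve]$. Following routes, we can therefore join any point of $[M_\ve]$ to $\theta_{\lam_0}$ by a finite sequence in $[M_\ve]$ with steps shorter than $\ve$. Since $[M_\ve]$ lies in any given neighborhood of $\Gamma$ for small $\ve$, the set $\Gamma$ cannot split into two disjoint nonempty compact sets.

(2), (3) If $\Gamma_\lam\ne\emptyset$, then $\Gamma$ contains a node with parameter $\lam$. If this node is not in $\cR$, it is $\theta_\lam$, and it differs from $\theta_{\lam_0}$ by Lemma \ref{local}. A route can enter or leave it only by a fall from or to a point of $\cR$ with parameter $\lam$. This proves (3). It also shows that the nested compact sets $(M_\ve\cap\cR)_\lam$ are nonempty, which gives (2).

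(4) For small $\ve$, $V$ is constant on cells, and so it does not increase along routes.
\end{proof}

\begin{remark}
Suppose $\cR$ has finitely many components. Draw an arrow between two components when a connecting orbit, possibly broken at $0$, leads from the first to the second. Then $\Gamma\cap\cR$ is the union of the components in the strongly connected class of $\theta_{\lam_0}$ in this directed graph. For a gradient system, $\Gamma\cap\cR$ is thus exactly Rabinowitz's continuum of equilibria, unless that continuum lies on a directed cycle with other ones.
\end{remark}

\section{Variation of the Conley Index along a Branch}

Let $M$ be $M_\ve$, $M_\ve^+$ or $M_\ve^-$. Put
\[
H=[M],\qquad J=\{\lam:\theta_\lam\in H\}=\{\lam:\theta_\lam\in M\}.
\]
The set $J$ is compact.

\begin{theorem}\label{index}
Suppose $H\subset\operatorname{int}\Omega$ and $J\subset I$. Then every $H_\lam$ is an isolated invariant set of $\Phi_\lam$, and
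\[
P_\lam(t)=\sum_q\dim CH_q(H_\lam)\,t^q
\]
is a polynomial. For each $\mu\in\R$ and all $\lam\neq\mu$ sufficiently close to $\mu$, the following hold.
\begin{enumerate}
\item[(1)] If $\mu\notin J$ or $\lam\in J$, then $P_\lam=P_\mu$.
\item[(2)] If $\mu\in J$ and $\lam\notin J$, then
\[
P_\mu-P_\lam\in\{t^k,\ -t^{k-1},\ -t^{k+1}\},\qquad k=m(\lam).
\]
The value $-t^{k+1}$ does not occur for $M^+_\ve$, and $-t^{k-1}$ does not occur for $M^-_\ve$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{hull} there are a bounded closed neighborhood $N$ of $H_\mu$ and an open interval $U\ni\mu$ such that
\[
N\times U\subset\Omega,\qquad (N\times U)\cap\cR\subset M,\qquad H_\lam\subset\operatorname{int}N\quad(\lam\in U).
\]
If $\mu\notin J$ we also require $0\notin N$. If $\mu\in J$ we require that $U\subset I$ and that $U\setminus\{\mu\}$ contain no crossing value. Let $K_\lam$ be the maximal invariant set of $\Phi_\lam$ in $N$.

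If $\mu\notin J$ or $\lam\in J$, all nodes in $N\times\{\lam\}$ belong to $M$. Then $K_\lam=H_\lam$ by Lemma \ref{avg}. In particular $N$ isolates $H_\mu$. After shrinking $U$, (C1) gives
\begin{equation}\label{cont}
CH_*(K_\lam)\cong CH_*(H_\mu)\qquad(\lam\in U).
\end{equation}
This proves (1).

Now let $\mu\in J$ and $\lam\in U\setminus J$. The index of $H_\lam$ is locally constant off $J$, so by (H) we may assume that $\lam$ is hyperbolic. The only node in $N\times\{\lam\}$ outside $M$ is $\theta_\lam$, and $\theta_\lam\notin\cR$. Let $L$ be a limit set of a trajectory in $K_\lam\times\{\lam\}$. We claim that $L\subset H$ or $L=\{\theta_\lam\}$.

By Lemma \ref{key}(1), any two nodes of $L$ are joined by routes in both directions. So if $L$ meets $M$, all its nodes lie in $M$. Every trajectory in $L$ is then an $M$-trajectory, and $L\subset H$. Otherwise $\theta_\lam$ is the only node of $L$. Every trajectory in $L$ then has $\theta_\lam$ in both limit sets and is returning. It must be trivial, since $\theta_\lam\notin\cR$. This proves the claim.

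A trajectory with both limit sets in $H$ lies in $H$. One with both limit sets equal to $\{\theta_\lam\}$ is trivial, as just seen. All other trajectories in $K_\lam$ run from $0$ to $H_\lam$ or from $H_\lam$ to $0$. By \eqref{convex} the two directions cannot both occur. Hence (C3) applies in at least one of two ways.

If nothing runs from $H_\lam$ to $0$, as is always the case for $M_\ve^+$, we get the exact sequence
\[
0\to CH_k(H_\lam)\to CH_k(K_\lam)\to\mathbb Q\to CH_{k-1}(H_\lam)\to CH_{k-1}(K_\lam)\to0.
\]
If nothing runs from $0$ to $H_\lam$, as is always the case for $M_\ve^-$, we get
\[
0\to CH_{k+1}(K_\lam)\to CH_{k+1}(H_\lam)\to\mathbb Q\to CH_k(K_\lam)\to CH_k(H_\lam)\to0.
\]
In all other degrees the indices of $H_\lam$ and $K_\lam$ agree.

Together with \eqref{cont}, this shows that finiteness of $\dim CH_*(H_\lam)$ is a locally constant property of $\lam\in\R$. It holds when $H_\lam=\emptyset$, and hence always. Counting dimensions, the first sequence gives $P_\mu-P_\lam\in\{t^k,-t^{k-1}\}$, and the second gives $P_\mu-P_\lam\in\{t^k,-t^{k+1}\}$.
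\end{proof}

\section{Global Dynamic Bifurcation}

\subsection{The main theorem}

We say that a branch \emph{escapes} if it is unbounded, or meets $\partial\Omega$, or contains a point $\theta_{\lam_1}$ with $\lam_1\notin I$.

\begin{theorem}\label{main}
Assume (H). Let $\lam_0\in I$ be a crossing value, and let $\Omega$ be any closed neighborhood of $\theta_{\lam_0}$.
\begin{enumerate}
\item[(1)] Both $\Gamma^+$ and $\Gamma^-$ escape.
\item[(2)] If $\Gamma$ does not escape, it contains points $\theta_a,\theta_b$ with $a<b$ and $\lam_0\in[a,b]\subset I$, such that $n(a)=n(b)=1$ and $n\le2$ on $[a,b]$.
\end{enumerate}
In particular, $\Gamma$ escapes unless $\lam_0$ belongs to an exceptional string. It does so whenever $n(\lam_0)\ge3$, and whenever $\lam_0$ is the only crossing value in $I$.
\end{theorem}

\begin{proof}
Replacing $\lam$ by $-\lam$ if necessary, we assume that $m$ is nondecreasing on $I$. Suppose one of the three branches does not escape. After intersecting $\Omega$ with a large ball, we may assume that $\Omega$ is bounded.

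Let $M,H,J$ be the corresponding sets of Section 4. As $\ve\downarrow0$, the compact sets $H$ decrease to the branch. So for small $\ve$ we have $H\subset\operatorname{int}\Omega$ and $J\subset I$. The set $Z$ of crossing values in $J$ is finite and contains $\lam_0$. Decreasing $\ve$, we may assume that $\theta_c$ lies on the branch for all $c\in Z$. Theorem \ref{index} applies, and $P_\lam=0$ for large $|\lam|$.

\medskip
\emph{Step 1: the degrees that can occur.} Let $c\in I$. We claim that $t^q$ can occur in $P_c$ only if
\begin{equation}\label{window}
m(c+)-1\le q\le m(c-)+1.
\end{equation}
Let $q>m(c-)+1$. To the left of $c$ in $I$ we have $m\le m(c-)$. By Theorem \ref{index}, the coefficient of $t^q$ in $P_\lam$ is therefore a locally constant function on $(-\infty,c]$. It vanishes for very negative $\lam$, and hence at $c$. The lower bound follows in the same way on $[c,\infty)$.

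By the last assertion of Theorem \ref{index}, the upper bound improves to $m(c-)$ for $M^+_\ve$, and the lower bound improves to $m(c+)$ for $M^-_\ve$.

\medskip
\emph{Step 2: parity.} For $\lam\in\R\setminus Z$ put
\[
e(\lam)=\begin{cases}P_\lam(-1),&\lam\notin J,\\ P_\lam(-1)-(-1)^{m(\lam)},&\lam\in J.\end{cases}
\]
Each of $t^k$, $-t^{k-1}$, $-t^{k+1}$ equals $(-1)^k$ at $t=-1$. So for $\mu\in J$ and all $\lam\ne\mu$ near $\mu$, Theorem \ref{index} gives $e(\lam)=P_\mu(-1)-(-1)^{m(\lam)}$. Thus $e$ is locally constant on $\R\setminus Z$, and
\begin{equation}\label{jump}
e(c\pm)=P_c(-1)-(-1)^{m(c\pm)}\qquad(c\in Z).
\end{equation}
It follows that $e$ jumps exactly at those $c\in Z$ for which $n(c)$ is odd, and that each jump is $\pm2$. Since $e=0$ for large $|\lam|$, all values of $e$ are even. By \eqref{jump}, $P_c(-1)$ is odd. Hence, using \eqref{window},
\begin{equation}\label{nonzero}
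P_c\ne0\quad\text{and}\quad n(c)\le2\qquad(c\in Z).
\end{equation}

\medskip
\emph{Step 3: proof of (1).} For $M=M^+_\ve$ let $c=\max Z$, so that $e(c+)=0$. Step 1 and \eqref{nonzero} force $P_c=d\,t^{m(c+)-1}$ with $d\ge1$. Then \eqref{jump} gives $|e(c+)|=d+1$, a contradiction. For $M=M_\ve^-$ let $c=\min Z$, so that $e(c-)=0$. Now $P_c=d\,t^{m(c-)+1}$ with $d\geq1$, and $|e(c-)|=d+1$, again a contradiction.

\medskip
\emph{Step 4: proof of (2).} Let $M=M_\ve$. If $n(\lam_0)=1$, then $e$ jumps at $\lam_0$. If $n(\lam_0)=2$, then $P_{\lam_0}=d\,t^{m(\lam_0-)+1}$ with $d\ge1$, and $|e(\lam_0-)|=d+1$. In both cases $e$ is nonzero on at least one side of $\lam_0$.

So there are consecutive jump points $a<b$ of $e$ such that $\lam_0\in[a,b]$ and $e\ne0$ between them. They belong to $Z$ and have odd crossing number. By \eqref{nonzero}, $n(a)=n(b)=1$. If a crossing value $c\in(a,b)$ is not in $Z$, then $P_c(-1)=e(c)\ne0$, and \eqref{window} gives $n(c)\le2$ in this case too. This proves (2).

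The values with $n=1$ divide the crossing values in $[a,b]$ into exceptional strings, and one of these contains $\lam_0$.
\end{proof}

If $Df_\lam(0)=\lam\,\mathrm{id}$, the crossing values are the real parts of the eigenvalues of $A$, and $n(c)$ is the total algebraic multiplicity of the eigenvalues with real part $c$. Taking $I=\R$ gives the following.

\begin{corollary}\label{unb}
Let $Df_\lam(0)=\lam\,\mathrm{id}$ and $\Omega=\cE$. At every crossing value $\lam_0$, both $\Gamma^+$ and $\Gamma^-$ are unbounded. So is $\Gamma$, unless $\lam_0$ belongs to an exceptional string.
\end{corollary}

\subsection{Some remarks on earlier theorems}

\begin{remark}\label{rLW}
Theorem \ref{main} implies \cite[Theorem 6.3]{LW}. Under the hypotheses of that theorem, $\lam_0$ is the only crossing value in a small interval $I$ satisfying (H). For $\lam$ near $\lam_0$, all small compact invariant sets lie on the local center manifold \cite[Lemma 3.4]{LW}. On that manifold $0$ is a hyperbolic sink or source when $\lam\ne\lam_0$.

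Suppose (i)--(iii) all fail. Then $G$ is compact and lies in $\operatorname{int}\Omega$, and $G\cap\cT=\{\theta_{\lam_0}\}$. Choose a small closed ball $B\subset E$ about $0$ that isolates $\{0\}$ for $\Phi_{\lam_0}$ and meets $G_{\lam_0}$ only at $0$. Let $\Omega'\subset\Omega$ be the closed $\delta$-neighborhood of $G$, and form $\cR$ and $\Gamma$ in $\Omega'$.

For small $\delta$, a trajectory in $\Omega'$ that comes within $\delta$ of $\cT$ has $\lam$ near $\lam_0$. It cannot cross $\partial B$, so it stays in $B$. If it is nontrivial, then $\lam\ne\lam_0$ and it lies on the center manifold. Consequently, for $\lam\ne\lam_0$, the point $\theta_\lam$ is not in $\cR$ and does not have falls both from and to $\cR$. Proposition \ref{basic}(3) gives $\Gamma\cap\cT=\{\theta_{\lam_0}\}$. The closure of every nontrivial orbit in $\Gamma$ then misses $\cT$. Since $\Gamma$ is connected, $\Gamma\subset G\subset\operatorname{int}\Omega'$. So $\Gamma$ does not escape, contrary to Theorem \ref{main}.
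\end{remark}

\begin{remark}
In each ball, our branches are connected subsets of the closure of the union of the nontrivial orbits. They therefore lie in the branch of \cite{ZL}, and Corollary \ref{unb} contains the unboundedness theorem proved there for $f_\lam(u)=\lam u+f(u)$.

As in \cite{LW,ZL}, unboundedness may be caused by connecting orbits. Suppose, however, that trajectories are uniformly bounded for $\lam$ in bounded sets. Then an unbounded branch lies over a half-line of parameters, and by Proposition \ref{basic}(2) so does its recurrent part.
\end{remark}

\section{Optimality of the Global Theorem}

\subsection{Removing unwanted trajectories}

Let $v_\lam$ be a smooth family of vector fields on $\R^d$ with $v_\lam(0)=0$. Let $F\subset\R^d\times\R$ be closed and disjoint from $\{0\}\times\R$. Call a trajectory of $v_\lam$ \emph{admissible} if the closure of its orbit misses $F$. Choose a smooth $\rho(\xi,\lam)\ge0$ with zero set $F$ and equal to $1$ near $\{0\}\times\R$. For a smooth function $\kappa(\lam)$ consider
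\begin{equation}\label{lift}
\dot\xi=\rho\,v_\lam(\xi),\qquad
\dot\eta=\kappa\,\bigl(1-\rho(1+\eta)\bigr)-(1+\eta)\,\nabla_\xi\rho\cdot v_\lam(\xi),
\end{equation}
where $\rho$ is evaluated at $(\xi,\lam)$. Near the trivial line this reads $\dot\xi=v_\lam(\xi)$, $\dot\eta=-\kappa\eta$.

\begin{lemma}\label{barrier}
If $\kappa(\lam)\ne0$, the trajectories of \eqref{lift} are, up to a change of time, the curves $(\xi,\rho^{-1}-1)$ with $\xi$ admissible.
\end{lemma}

\begin{proof}
On $F$ both $\rho$ and $\nabla_\xi\rho$ vanish, so $\dot\xi=0$ and $\dot\eta=\kappa\neq0$ there. Hence no compact invariant set has a point over $F$, and $\rho$ has a positive lower bound along each trajectory. The function $w=(1+\eta)\rho-1$ satisfies $\dot w=-\kappa\rho w$. Being bounded on $\R$, it vanishes. The converse follows from the invariance of $\{w=0\}$.
\end{proof}

In particular, the points of trajectories lying over a compact set disjoint from $F$ form a bounded set.

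\subsection{Bounded branches over exceptional strings}

\begin{theorem}\label{sharp}
Let $A$ be self-adjoint and bounded below, with compact resolvent, on an infinite-dimensional real Hilbert space. Let $\mu_1<\dots<\mu_r$, $r\ge2$, be consecutive eigenvalues with multiplicities $1,2,\dots,2,1$. Then there is a smooth $f$, with $f_\lam(0)=0$ and $Df_\lam(0)=\lam\,\mathrm{id}$, for which the branch $\Gamma$ in $\cE$ from each $\theta_{\mu_j}$ is bounded.
\end{theorem}

\begin{proof}
\emph{Step 1: a planar family.} Let $\beta\ge0$ be smooth and even, with $\beta(0)=1$ and $\beta(s)=0$ for $|s|\ge\frac12$. Consider the Duffing equation
\begin{equation}\label{duf}
\ddot x=\bigl(2s-\beta(s)\tanh x\bigr)\dot x+(1-s^2)x-x^3,
\end{equation}
together with the set
\[
F_0=\{(x,\dot x,s):\ |x|=\tfrac12,\ |s|\le\tfrac12,\ sx\le0\}.
\]
Both are invariant under $(x,t,s)\mapsto(-x,-t,-s)$. In the coordinates $\xi_\pm=\dot x-sx\pm x$, the linear part is $\dot\xi_\pm=(s\pm1)\xi_\pm$. The energy $\frac12\dot x^2-\frac12(1-s^2)x^2+\frac14x^4$ has derivative $(2s-\beta\tanh x)\dot x^2$.

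If $|s|>\frac12$, the energy is strictly monotone on nonconstant solutions. So for $|s|\ge1$ the only trajectory is $0$. For $\frac12<|s|<1$ the nonzero equilibria $\pm\sqrt{1-s^2}$ have equal energy, and therefore:
\begin{itemize}
\item[$(*)$] either all nonconstant admissible trajectories run from $0$ to a nonzero equilibrium, or all run from a nonzero equilibrium to $0$.
\end{itemize}

Let $-\frac12\le s\le0$. The closure of an admissible orbit lies in $\{x>\frac12\}$ or in $\{x<\frac12\}$. In the first region the energy decreases, and the only trajectory is the equilibrium $\sqrt{1-s^2}$. On a compact invariant set in the second region, we have $\dot x=0$ and $\ddot x=x(1-s^2-x^2)\le0$ where $x$ is largest. This forces $x\le0$ on the whole set.

Let $Y_s$ be the union of the orbits of all trajectories in $\{x\le0\}$, admissible or not. These sets are uniformly bounded for $-\frac12\le s\le0$. Indeed, suppose there were such trajectories with $x(0)=\min x=-R\to-\infty$. Then $R^{-1}x(t/R)$ would converge to the solution of $\ddot y=-y^3$ with $y(0)=-1$ and $\dot y(0)=0$, which changes sign. So $x$ is uniformly bounded. Landau's inequality $\|\dot x\|_\infty^2\le2\|x\|_\infty\|\ddot x\|_\infty$ and \eqref{duf} now give $|x|+|\dot x|\le C$ on $Y_s$.

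Thus $Y_s$ is the maximal invariant set in the fixed isolating neighborhood $\{x\le\frac14,\ |x|+|\dot x|\le C+1\}$. On $Y_0$ the energy increases strictly along nonconstant trajectories. So the hyperbolic equilibria $0$ and $-1$ form an attractor--repeller pair of $Y_0$. Such pairs persist under small perturbations \cite{Con,MM}, and hyperbolic equilibria continue to equilibria. Using also the symmetry, we find $\delta\in(0,\frac12)$ such that $(*)$ holds for $|s|<\delta$.

Put
\[
Q_0=\{x^2+s^2=1,\ \dot x=0\}\cup\{\delta\le|s|\le\tfrac12,\ sx\ge0,\ |x|+|\dot x|\le C\}.
\]
This set is compact and misses $F_0$. It contains all nonzero equilibria, and all admissible trajectories with $\delta\le|s|\le\frac12$.

\medskip
\emph{Step 2: the construction.} Because of the multiplicities, the sum of the eigenspaces of $\mu_1,\dots,\mu_r$ is a direct sum of $r-1$ planes, where the $j$th plane is spanned by an eigenvector of $\mu_j$ and one of $\mu_{j+1}$. Put
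\[
\ell_j=\tfrac12(\mu_{j+1}-\mu_j),\qquad s_j=(\lam-\mu_j)/\ell_j-1.
\]
On the $j$th plane take $\ell_j$ times the vector field \eqref{duf}, written in the coordinates $\xi_\pm$, with $s=s_j$. Its linear part is $\operatorname{diag}(\lam-\mu_j,\lam-\mu_{j+1})$.

Let $v_\lam$ be the product of these fields, and let $F$ be the set where some component lies in its copy of $F_0$. Form \eqref{lift}, taking for $\eta$ the coordinate along an eigenvector with eigenvalue $\mu_*>\mu_r$, and $\kappa=\mu_*-\lam$. On the orthogonal complement of these directions keep the linear equation $u_t+Au=\lam u$. The result has the form \eqref{eq} with $Df_\lam(0)=\lam\,\mathrm{id}$. The nonlinear term is smooth and involves only finitely many coordinates.

\medskip
\emph{Step 3: the branch.} Let $U\supset[\mu_1,\mu_r]$ be an open interval containing no further eigenvalue. For $\lam\in U$ all trajectories are given by Lemma \ref{barrier}. They are trivial unless $\mu_j<\lam<\mu_{j+1}$ for some $j$, and then only the $j$th planar component can be nonzero. By Proposition \ref{basic}(1) and (2), $\Gamma$ lies over $[\mu_1,\mu_r]$.

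Consider the open set of parameters where $|s_j|<\delta$ or $\frac12<|s_j|<1$. By $(*)$, returning trajectories there are equilibria, so $\theta_\lam\notin\cR$. By $(*)$ and Proposition \ref{basic}(3), $\theta_\lam\notin\Gamma$. The branch in each ball is closed and invariant, so for these parameters it contains only nonzero equilibria. Hence $\Gamma$ lies over the union of the $r-1$ copies of $Q_0$. This union is compact and misses $F$, so $\Gamma$ is bounded.
\end{proof}

\subsection{Return at a hyperbolic point}

The abstract of \cite{LW} describes the point $\theta_{\lam_1}$ in (iii) as a bifurcation point, although Theorem 6.3 there does not assert this. The next result shows that neither that theorem nor Theorem \ref{main} can be strengthened in this way.

\begin{proposition}\label{loop}
There is a smooth family on $\R^3$ with a Hopf bifurcation at $\lam_0=0$, where $\{0\}$ is an isolated invariant set, with the following property. The branches $G$, $\Gamma$ and $\Gamma^+$ in $\cE$ are bounded, and they meet $\cT$ at most in $\theta_0$ and in one hyperbolic point.
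\end{proposition}

\begin{proof}
On $\R^2$ put $r^2=x^2+y^2$ and $W_s=(r^2-2x)^2+sr^2$, where $|s|\le1$. Differentiation shows that the critical points are the origin, the points $(x,0)$ with $2x^2-6x+4+s=0$, and, for $s=0$, the circle $r^2=2x$. All lie in $\{r<3\}$. For $s=1$ there is only the origin. For $s=-1$ the other two lie on the segment $\Sigma=[\frac12,\frac52]\times\{0\}$. The curve $W_{-1}=0$ is a lima\c{c}on with a double point at the origin. Its inner loop meets $\Sigma$ at $(1,0)$, and its outer loop is $r^2=2x+r$.

Choose a smooth nonincreasing $s(\lam)$ equal to $1$ for $\lam\le1$ and to $-1$ for $\lam\ge2$. Fix $L>\max_{r\le3}W_1$, and set
\begin{gather*}
h=W_{s(\lam)}-L\lam(3-\lam),\qquad v_\lam=(h_y,-h_x)-h\nabla h,\\
F=\bigl(\{r=3\}\times[1,2]\bigr)\cup\bigl(\Sigma\times[2,\infty)\bigr).
\end{gather*}
We use \eqref{lift} with $\kappa=1$. Along $v_\lam$ we have $\dot h=-h|\nabla h|^2$. For $\lam\le1$, $Dv_\lam(0)$ has positive determinant and trace $12L\lam(3-\lam)$. So a conjugate pair crosses at $\lam=0$, where $h$ is a strict Lyapunov function and $0$ is asymptotically stable. At $\lam=3$ the origin is a hyperbolic saddle.

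Consider the disjoint compact sets
\[
C=\{h=0,\ 0\le\lam\le3,\ \text{and }r^2\ge2x+r\text{ if }\lam\ge2\},\qquad Q=\{r\le3\}\times[1,2].
\]
We have $C\cap F=\emptyset$, and $C$ meets the trivial line only at $\lam=0$ and $\lam=3$.

An admissible trajectory with $h\equiv0$ lies in $C$. This is clear for $\lam<2$ and for $\lam=3$. For the other values its closure contains no equilibrium, so it is a closed level curve of $W_{-1}$. Such a curve encloses a local extremum and misses $\Sigma$, so it encloses $\Sigma$. It then encloses the lima\c{c}on, which it does not meet. Hence $r^2>2x+r$ and $W_{-1}>0$ on it, and $\lam<3$.

On any other admissible trajectory $|h|$ is positive and nonincreasing, so the $\alpha$-limit set consists of critical points of $h$. The trajectory therefore lies in $Q$ or has $\alpha$-limit set $\{0\}$. In the latter case it is returning only if it is trivial.

Thus $\cR$, and all compact invariant sets avoiding $0$, lie over $C\cup Q$. By connectedness $G$ lies over $C$. A trajectory whose $\alpha$-limit set meets $C$ has $h\equiv0$, so no fall leaves $C$. For small $\ve$ no slide does so either. Hence $\Gamma\subset\Gamma^+$ lies over $C$ as well.
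\end{proof}

\section{An Example}

The Laplacian on a round sphere or a flat torus has only one simple eigenvalue, and hence no exceptional string. By Corollary \ref{unb} all its strongly connected branches are unbounded, whatever the nonlinearity. On the circle we can also identify their nodal type. Consider
\begin{equation}\label{heat}
u_t=u_{xx}+\lam u+g(\lam,x,u),\qquad x\in\R/2\pi\mathbb Z,
\end{equation}
where $g$ is smooth and $g=g_u=0$ at $u=0$. Take $X=L^2$, $E=H^1$ and $\Omega=\cE$. The eigenvalues $k^2$, $k\ge1$, are double. For $g$ even in $x$ one can restrict to even functions and apply Rabinowitz's theorem; see for instance \cite{MST}. No symmetry is assumed here.

\begin{theorem}
For every $k\ge1$, the strongly connected branch $\Gamma^{(k)}$ from $(0,k^2)$ is unbounded and connected. If $(u,\lam)\in\Gamma^{(k)}$ and $(u,\lam)\ne(0,k^2)$, then $u$ has exactly $2k$ zeros, all simple. In particular the branches are pairwise disjoint. Each nonempty section with $\lam\ne k^2$ contains an equilibrium with $2k$ zeros.
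\end{theorem}

\begin{proof}
Unboundedness follows from Corollary \ref{unb}. For the rest we may work in a ball. The system is gradient. So $\cR$ is the closure of the set of nontrivial equilibria, and a limit set other than $\{\theta_\lam\}$ is a connected subset of $\cR$.

At a nontrivial equilibrium let $V$ be its number of zeros, and put $V(\theta_\lam)=2\sqrt{\max(\lam,0)}$. Nontrivial equilibria have simple zeros. If a sequence of them tends to $\theta_\lam$, then after normalization a subsequence converges in $C^1$ to an eigenfunction with eigenvalue $\lam=j^2$, which has $2j$ simple zeros. Hence $V$ is locally constant on $\cR$.

A nontrivial trajectory $u$ solves $u_t=u_{xx}+(\lam+c)u$ with $c=g/u$ bounded. By backward uniqueness $u(t)\not\equiv0$ for all $t$. By Angenent's theorem \cite{Ang}, the number $z(t)$ of zeros of $u(t)$ is finite and nonincreasing, and it drops whenever a zero is multiple. We claim that
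\begin{equation}\label{zero}
V(p)\ge z(t)\ge V(q)\qquad(p\in\alpha(u),\ q\in\omega(u),\ t\in\R).
\end{equation}
If the limit set in question is not $\{\theta_\lam\}$, then $V$ is constant on it. The corresponding inequality follows from $C^1$ convergence to a nontrivial equilibrium along a sequence of times.

It remains to treat the case where $u(t)\to0$, and hence $\|c(t)\|_\infty\to0$, as $t\to+\infty$ or as $t\to-\infty$. Write $\|\cdot\|$ for the $L^2$ norm. Let $\Pi_j$ be the projection onto trigonometric polynomials of degree at most $j$, and put $y_j=\|\Pi_ju\|^2/\|u\|^2$. Differentiating gives
\[
\dot y_j\ge2(2j+1)\,y_j(1-y_j)-2\|c\|_\infty .
\]
Therefore each $y_j$ tends to $0$ or $1$. The limit is $1$ for large $j$. At $+\infty$ this holds because $y_j>\frac12$ persists once $\|c\|_\infty$ stays below $\frac14$. At $-\infty$ it holds because $y_j\to0$ with $(j+1)^2>\lam$ would make $\|u\|$ grow exponentially backward in time.

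Take the least $j$ with limit $1$, and let $w(t)$ be the component of $u(t)$ in the eigenspace of $j^2$. Then $\|u-w\|=o(\|u\|)$, and the variation of constants formula gives
\[
u(t+1)=e^{\lam-j^2}w(t)+o(\|u(t)\|)\quad\text{in }C^1.
\]
So $z(t)=2j$ eventually, and $\|u(t+1)\|/\|u(t)\|\to e^{\lam-j^2}$. Since $u\to0$, we have $j^2\ge\lam$ at $+\infty$ and $j^2\le\lam$ at $-\infty$. This proves \eqref{zero}.

By \eqref{zero} and Proposition \ref{basic}(4), $V=2k$ at all nodes of $\Gamma^{(k)}$. So the only trivial point of the branch is $(0,k^2)$. On each nontrivial trajectory in the branch, \eqref{zero} gives $z\equiv2k$, and hence all zeros are simple. The last assertion is Proposition \ref{basic}(2).
\end{proof}

\end{document}
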